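\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Vor}{{\rm Vor}}
\newcommand{\DT}{{\rm DT}}

\title[Short proofs for random Delaunay triangulations]
{Short proofs of moment bounds and of subcritical percolation on random
Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

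\begin{abstract}
We study the Delaunay triangulation of a stationary simple point process on
$\bbR^d$, with random conductances on its edges. Faggionato and Tagliaferri
found conditions under which weighted degrees have finite Palm moments. For
processes with finite range of dependence they also proved that Bernoulli bond
percolation has a subcritical phase, which allows one to construct
non-symmetric exclusion processes. We give short, self-contained proofs of
these theorems, with the same exponents. The only geometric input is that,
near a point of a Delaunay edge which is far from both endpoints, one of $2^d$
prescribed boxes is empty. The moment bounds then follow from Minkowski's
inequality, and the subcritical phase from a single count of lattice paths.
The proof also shows that the subcritical phase survives when all long edges
are declared open.
\end{abstract}

\maketitle

\section{Introduction}

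The Delaunay triangulation of a point process, with a random conductance on
each edge, is a standard model of an amorphous medium. General theorems on
random walks and exclusion processes in random environments
\cite{F_sep,F_hom,F_gr} can be used on this graph after checking hypotheses of
two kinds. The first is the integrability, under the Palm distribution, of
sums over the neighbors of the origin. The second is the absence of infinite
clusters once the edges are thinned enough. Both were established by
Faggionato and Tagliaferri \cite{FT}: the first in their Theorems~4.8, 4.9 and
4.13, the second in their Theorems~6.2 and 6.4. Our purpose is to give simpler
proofs of these five theorems. No result of \cite{FT} is used.

The obstacle is that Delaunay adjacency is not a local relation. For the
moment bounds, \cite{FT} follows Zuyev \cite{Zu} and Rousselle
\cite[Section~11]{Ro} and confines all the neighbors of the origin at once.
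They lie in the fundamental region, a union of balls centered at the vertices
of the Voronoi cell, and this region is controlled by a shield of occupied
boxes. One shows by the ergodic theorem that a shield exists at some scale,
decomposes according to the scale, and transfers moment and void estimates to
the Palm distribution. The argument is run once for edge lengths and once for
degrees \cite[Sections~8--12]{FT}.

We look instead at one edge at a time. An edge between two distant unit cubes
forces one of $2^d$ deterministic large boxes, placed halfway between the
cubes, to be empty. Minkowski's inequality then reduces all the moment bounds
to one expectation, involving the numbers of points in two unit cubes and the
event that a box far from both is empty. Each of the three hypotheses
considered in \cite{FT} bounds this expectation directly. The fundamental
region, the decomposition into scales, the ergodic theorem and the auxiliary
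Palm estimates are not needed. Neither is the fact that Voronoi cells are
polytopes.

For percolation, \cite[Sections~13--14]{FT} adapts the block argument of
Balister, Bollob\'as and Quas \cite{BB,BBQ}. The block event is a crossing of
an annulus through Voronoi cells. One has to prove that it is local, and to
estimate it through bounds on the radii, the degrees and the number of the
cells and a count of paths in the triangulation. We also use blocks, but our
block event does not involve the triangulation: a block is bad if it contains
an empty box or a marked pair of points. Locality holds by definition, and the
probability is estimated by a union bound.

The tools are classical. Our geometric lemma is a $d$--dimensional form of the
fact that a planar Delaunay edge is the diameter of an empty half-disk, which
is used for uniform and Poisson points in \cite{DLM,DD}; see also \cite{AFMM}
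for edge-by-edge estimates in any dimension. Selecting an orthant by the signs
of the coordinates is a device that appears in the proof of
\cite[Lemma~2.3]{FT}, where it shows that cells are bounded. The final count
of lattice paths is the usual one for finitely dependent percolation, and is
also the last step in \cite{FT}. For site percolation on general random
tessellations we refer to Ziesche \cite{Zi}. Our contribution is the reduction
of the theorems of \cite{FT} to these tools.

\smallskip

\noindent
{\bf Outline of the paper}. Section~\ref{sec_model} describes the model. The
moment bounds are stated in Section~\ref{sec_res1}, and the results on
percolation and exclusion processes in Section~\ref{sec_res2}.
Section~\ref{sec_geo} contains the geometric lemma. The two main proofs occupy
Sections~\ref{sec_mom} and~\ref{sec_perc}. A standard bound on void
probabilities is proved in the appendix.

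\section{Model}\label{sec_model}

\subsection{Basic notation}
We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the uniform
norm on $\bbR^d$, $d\geq1$, and $[x,y]$ for the segment joining $x$ and $y$.
We set $\Lambda_\ell:=[-\ell,\ell]^d$, $\Lambda_\ell(a):=a+\Lambda_\ell$ and,
for $z\in\bbZ^d$, $Q_z:=z+[0,1]^d$. The expression $\bbE[X,A]$ stands for
$\bbE[X\mathds{1}_A]$.

Let $\cN$ be the space of locally finite sets $\xi\subset\bbR^d$, with the
$\sigma$--algebra generated by the counts $\xi(A):=\sharp(\xi\cap A)$, $A$
Borel. We put $\tau_x\xi:=\xi-x$, and we call $A$ \emph{empty} if $\xi(A)=0$.

\subsection{Delaunay triangulation}
The Voronoi cell of $x\in\xi$ is
\[
\Vor(x|\xi):=\{v\in\bbR^d\,:\,|v-x|\leq|v-w|\ \ \forall w\in\xi\}\,.
\]

\begin{Definition}[Graph $\DT(\xi)$]
The Delaunay triangulation $\DT(\xi)$ has vertex set $\xi$. Two distinct
vertices $x,y$ are adjacent, written $x\sim y$, if their cells have a common
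$(d-1)$--dimensional face.
\end{Definition}

We will only use that the cells of adjacent vertices intersect.

\subsection{The point process}
Throughout, $\bbP$ is a probability measure on $\cN$ which is stationary,
i.e.\ invariant under all $\tau_x$, and $\bbE$ is its expectation. We set
$\rho_\gamma:=\bbE[\xi(Q_0)^\gamma]$. The intensity is $m:=\rho_1$.

\begin{Definition}[Conditions on $\bbP$]\label{def_cond}
\ 
\begin{itemize}
\item[(i)] $\bbP$ has \emph{finite range of dependence} if, for some integer
$L\geq1$, $\xi\cap A$ and $\xi\cap B$ are independent whenever the Borel sets
$A,B$ are at distance at least $L$.
\item[(ii)] $\bbP$ has \emph{positive association} if the variables
$f(\xi(A_1),\dots,\xi(A_n))$ and $g(\xi(B_1),\dots,\xi(B_k))$ have
non-negative covariance for all bounded weakly increasing $f,g$ and all
pairwise disjoint bounded Borel sets $A_1,\dots,A_n,B_1,\dots,B_k$.
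\item[(iii)] $\bbP$ satisfies \emph{Condition $C(\alpha)$} if, for some
$\kappa>0$, $\bbP(\xi(\Lambda_\ell)=0)\leq\kappa\ell^{-\alpha}$ for all
$\ell\geq1$.
\end{itemize}
\end{Definition}

Under (i), the restrictions of $\xi$ to finitely many sets at mutual distance
at least $L$ are jointly independent, since each is independent of the
restriction to the union of the other sets. This yields the following standard
fact (cf.~\cite[Proposition~4.6]{FT}), proved in Appendix~\ref{app_void}.

\begin{Proposition}\label{prop_void}
If $\bbP$ has finite range of dependence and $\bbP(\xi\neq\emptyset)>0$, then
Condition $C(\alpha)$ holds for every $\alpha>0$.
\end{Proposition}

\subsection{Conductances and Palm distributions}
The environment is an element $\omega$ of a probability space
$(\Omega,\mathcal F,\cP)$. It determines, in a measurable way, a configuration
$\hat\omega\in\cN$ with law $\bbP$ and conductances
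$c_{x,y}(\omega)=c_{y,x}(\omega)\in[0,+\infty)$ on the edges of
$\DT(\hat\omega)$.

For the moment bounds, and only there, we assume that $0<m<+\infty$ and that
$\bbR^d$ acts measurably on $\Omega$ by $\cP$--preserving maps $\theta_x$ such
that, $\cP$--a.s., $\widehat{\theta_x\omega}=\tau_x\hat\omega$ for all $x$.
These assumptions are contained in (A1)--(A3) of \cite{FT}. The Palm
distributions $\bbP_0$ on $\cN$ and $\cP_0$ on $\Omega$ are defined by their
expectations
\begin{equation}\label{palm}
\bbE_0[f]=\frac1m\,\bbE\Big[\sum_{x\in\xi\cap Q_0}f(\tau_x\xi)\Big]\,,\qquad
{\rm E}_0[g]=\frac1m\int d\cP(\omega)\sum_{x\in\hat\omega\cap Q_0}
g(\theta_x\omega)\,,
\end{equation}
for measurable $f,g\geq0$. In particular $\hat\omega$ has law $\bbP_0$ under
$\cP_0$.

\section{Main results: moment bounds}\label{sec_res1}

Edge lengths and degrees are covered by a single statement.

\begin{Theorem}\label{teo_mom}
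Let $p\in[1,+\infty)$ and $\zeta\geq0$. Suppose that one of the following
holds:
\begin{itemize}
\item[(H1)] $\rho_\gamma<+\infty$ for some $\gamma>1+p$, and $C(\alpha)$ holds
for some $\alpha>\frac{\gamma}{\gamma-1-p}\,p(d+\zeta)$;
\item[(H2)] $\rho_{1+p}<+\infty$ and $\bbP$ has finite range of dependence;
\item[(H3)] $\rho_{1+p}<+\infty$, $\bbP$ has positive association, and
$C(\alpha)$ holds for some $\alpha>p(d+\zeta)$.
\end{itemize}
Then $S(\xi):=\sum_{x:x\sim0}(1+|x|)^\zeta$ satisfies $\bbE_0[S^p]<+\infty$.
\end{Theorem}

The proof is in Section~\ref{sec_mom}. The case $p=1$ gives
\cite[Theorem~4.8]{FT}. For $\zeta=0$, $S$ is the degree of the origin, and we
obtain the first assertion of \cite[Theorem~4.13]{FT}.

Conductances are handled by conditioning on $\hat\omega$. Conditional
expectations of variables indexed by $x\in\hat\omega$ are understood through a
measurable enumeration of the points of $\hat\omega$.

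\begin{Corollary}\label{cor_cond}
Under the hypotheses of Theorem~\ref{teo_mom}, let
$w_x(\omega)\in[0,+\infty]$ be measurable weights such that, for a constant
$C$ and $\cP_0$--a.s.,
\[
{\rm E}_0[\,w_x^p\,|\,\hat\omega\,]^{1/p}\leq C(1+|x|)^\zeta
\qquad\forall x:\,x\sim0\,.
\]
Then $\sum_{x:x\sim0}w_x\in L^p(\cP_0)$.
\end{Corollary}

\begin{proof}
The conditional Minkowski inequality gives
${\rm E}_0[(\sum_{x\sim0}w_x)^p\,|\,\hat\omega]\leq C^pS(\hat\omega)^p$. The
right-hand side is integrable by Theorem~\ref{teo_mom}.
\end{proof}

Taking $\zeta=0$ and $w_x=c_{0,x}$ or $w_x=1/c_{0,x}$, we get the remaining
assertions (a) and (b) of \cite[Theorem~4.13]{FT}. Next, take $p=1$ and
suppose that ${\rm E}_0[c_{0,x}|\hat\omega]\leq\phi(|x|)$, where $\phi$ is
locally bounded on $[0,+\infty)$ and $\phi(r)\leq C_0r^{\zeta-2}$ for
$r\geq1$. For $k=0,2$ we have $\phi(r)r^k\leq C(1+r)^\zeta$ for all $r\geq0$.
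Hence $\lambda_k:=\sum_{x\sim0}c_{0,x}|x|^k$ belongs to $L^1(\cP_0)$, which is
\cite[Theorem~4.9]{FT}.

\section{Main results: percolation and Assumption SEP}\label{sec_res2}

In this section nothing is required of the intensity. Fix $q\in[0,1]$. Sample
$\xi$ according to $\bbP$ and then \emph{mark} each unordered pair of distinct
points of $\xi$, adjacent or not, independently with probability $q$. We call
$\bbQ$ the resulting law.

\begin{Definition}[Graph $\cG_R$]
Given $R>0$, the graph $\cG_R$ has vertex set $\xi$. Its edges are the edges
of $\DT(\xi)$ which are marked or have length greater than $R$.
\end{Definition}

\begin{Theorem}\label{teo_perc}
Let $\bbP$ have finite range of dependence. There exist $R>0$ and
$q_*\in(0,1)$ such that, for every $q\in[0,q_*]$, $\bbQ$--a.s.\ all connected
components of $\cG_R$ are finite.
\end{Theorem}

The proof is in Section~\ref{sec_perc}. The marked edges of $\DT(\xi)$ form a
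Bernoulli bond percolation with parameter $q$ and belong to $\cG_R$. Therefore
Theorem~\ref{teo_perc} contains \cite[Theorem~6.4]{FT}.

Consider now a simple exclusion process on $\DT(\hat\omega)$, and let
$c_{x,y}(\omega)$ be the sum of the jump rates from $x$ to $y$ and from $y$ to
$x$. The graphical construction of \cite[Section~5]{F_gr} works under the
following condition.

\begin{Definition}[Assumption SEP]
For $\cP$--a.a.\ $\omega$ there is $t_0(\omega)>0$ with this property: if the
edges $\{x,y\}$ of $\DT(\hat\omega)$ are retained independently with
probabilities $1-e^{-t_0(\omega)c_{x,y}(\omega)}$, then a.s.\ all connected
components are finite.
\end{Definition}

\begin{Corollary}\label{cor_sep}
Let $\bbP$ and $R$ be as in Theorem~\ref{teo_perc}. Assumption SEP holds if,
for $\cP$--a.a.\ $\omega$,
\[
c_*(\omega):=\sup\{c_{x,y}(\omega)\,:\,x\sim y,\ |x-y|\leq R\}<+\infty
\qquad(\sup\emptyset:=0)\,.
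\]
\end{Corollary}

\begin{proof}
By Fubini's theorem, for $\cP$--a.a.\ $\omega$ the conclusion of
Theorem~\ref{teo_perc} with $q=q_*$ holds a.s.\ given $\xi=\hat\omega$. Choose
$t_0(\omega)>0$ so small that $1-e^{-t_0(\omega)c_*(\omega)}\leq q_*$. Then
the retained edges can be coupled to form a subgraph of $\cG_R$.
\end{proof}

In particular Assumption SEP holds when all conductances are bounded by a
constant, which is \cite[Theorem~6.2]{FT}.

\section{Empty boxes along an edge: a geometric lemma}\label{sec_geo}

Here $\xi\in\cN$ is an arbitrary fixed configuration.

\begin{Lemma}\label{lemma_geo}
Let $x\sim y$, $a\in\bbR^d$ and $\ell>0$. Suppose that some point
$u\in[x,y]\cap\Lambda_\ell(a)$ is at distance greater than $4\sqrt d\,\ell$
from both $x$ and $y$. Then at least one of the $2^d$ boxes
$\Lambda_\ell(a+2\ell\sigma)$, $\sigma\in\{-1,+1\}^d$, is empty.
\end{Lemma}

\begin{proof}
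Take $v\in\Vor(x|\xi)\cap\Vor(y|\xi)$. The vectors $x-u$ and $y-u$ point in
opposite directions. Exchanging $x$ and $y$ if needed, we can thus assume that
$(x-u)\cdot(v-u)\leq0$.

Choose $\sigma$ such that $\sigma_i(v_i-u_i)\geq0$ for all $i$, and let
$w\in\Lambda_\ell(a+2\ell\sigma)$. Then $0\leq\sigma_i(w_i-u_i)\leq4\ell$ for
all $i$. Hence $(w-u)\cdot(v-u)\geq0$ and $|w-u|\leq4\sqrt d\,\ell<|x-u|$. It
follows that
\[
|w-v|^2\leq|w-u|^2+|v-u|^2<|x-u|^2+|v-u|^2\leq|x-v|^2\,.
\]
Since $v\in\Vor(x|\xi)$, the point $w$ is not in $\xi$.
\end{proof}

\section{Finiteness of $\bbE_0[S^p]$: proof of Theorem \ref{teo_mom}}
\label{sec_mom}

Set $\beta:=1-(1+p)/\gamma$ under (H1), and $\beta:=1$ under (H2) or (H3). In
all three cases $\rho_{1+p}<+\infty$, and $C(\alpha)$ holds for some $\alpha$
with
\begin{equation}\label{exponent}
\alpha\beta>p(d+\zeta)\,;
\end{equation}
under (H2) this comes from Proposition~\ref{prop_void}.

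For $z\in\bbZ^d$ let $N_z:=\xi(Q_z)$, and let $A_z$ be the event that some
edge of $\DT(\xi)$ joins a point of $Q_0$ to a point of $Q_z$. Constants $C$
do not depend on $z$ or $\xi$. By H\"older's inequality and stationarity,
\begin{equation}\label{trivial}
\bbE[N_0N_z^p]\leq\rho_{1+p}\,.
\end{equation}

\smallskip
\noindent
{\bf Step 1: reduction to two unit cubes}. For each of the $N_0$ points
$x\in\xi\cap Q_0$ we have
\[
S(\tau_x\xi)=\sum_{y:y\sim x}(1+|y-x|)^\zeta
\leq C\sum_{z\in\bbZ^d}(1+|z|_\infty)^\zeta N_z\mathds{1}_{A_z}\,.
\]
By \eqref{palm} and Minkowski's inequality,
\begin{align*}
\big(m\,\bbE_0[S^p]\big)^{1/p}
&\leq C\,\Big\|\sum_{z\in\bbZ^d}(1+|z|_\infty)^\zeta
N_0^{1/p}N_z\mathds{1}_{A_z}\Big\|_{L^p(\bbP)}\\
&\leq C\sum_{z\in\bbZ^d}(1+|z|_\infty)^\zeta\,\bbE[N_0N_z^p,A_z]^{1/p}\,.
\end{align*}
Every term of the last series is finite by \eqref{trivial}. In view of
\eqref{exponent}, the series converges once we show that
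\begin{equation}\label{goal}
\bbE[N_0N_z^p,A_z]\leq C\,|z|_\infty^{-\alpha\beta}
\qquad\text{for $|z|_\infty$ large}\,.
\end{equation}

\smallskip
\noindent
{\bf Step 2: an empty box halfway}. Let $n:=|z|_\infty\geq10d$ and
$\ell:=n/(10d)\geq1$. Suppose that $x\sim y$ with $x\in Q_0$ and $y\in Q_z$.
The midpoint of $[x,y]$ lies in $\Lambda_\ell(z/2)$, and its distance from $x$
and $y$ is at least $(n-1)/2>2n/5\geq4\sqrt d\,\ell$. By
Lemma~\ref{lemma_geo},
\begin{equation}\label{inclusion}
A_z\subset\bigcup_{\sigma\in\{-1,+1\}^d}\{\xi(B_\sigma)=0\}\,,\qquad
B_\sigma:=\Lambda_\ell(z/2+2\ell\sigma)\,.
\end{equation}
Each $B_\sigma$ is contained in $\Lambda_{3\ell}(z/2)$, so its distance from
$Q_0\cup Q_z$ is at least $n/2-3\ell-1\geq n/10$.

\smallskip
\noindent
{\bf Step 3: the three hypotheses}. For $n$ large and every $\sigma$ we claim
that
\begin{equation}\label{decouple}
\bbE[N_0N_z^p,\,\xi(B_\sigma)=0]\leq C\,\bbP(\xi(B_\sigma)=0)^\beta\,.
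\end{equation}
\begin{itemize}
\item Under (H1), this is H\"older's inequality with exponents $\gamma$,
$\gamma/p$ and $1/\beta$. The constant is $\rho_\gamma^{(1+p)/\gamma}$.
\item Under (H2), $\xi(B_\sigma)$ is independent of $(N_0,N_z)$ when
$n\geq10L$, and we use \eqref{trivial}.
\item Under (H3), since $Q_0$, $Q_z$ and $B_\sigma$ are disjoint,
$\min\{N_0N_z^p,K\}$ and $\mathds{1}_{\{\xi(B_\sigma)=0\}}$ have non-positive
covariance for every $K>0$. We let $K\to+\infty$ and use \eqref{trivial}.
\end{itemize}
By stationarity and $C(\alpha)$ we have
$\bbP(\xi(B_\sigma)=0)\leq\kappa\ell^{-\alpha}=Cn^{-\alpha}$. Thus
\eqref{inclusion} and \eqref{decouple} give \eqref{goal}. \qed

\section{Subcritical phase: proof of Theorem \ref{teo_perc}}\label{sec_perc}

We can assume that $\bbP(\xi\neq\emptyset)>0$, as otherwise there is nothing
to prove. Let $L$ be as in Definition~\ref{def_cond}. For a length
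$\ell\geq L$, to be fixed in Step~2, we set
\[
R:=10d\ell\,,\qquad C_z:=\Lambda_\ell(2\ell z)\,,\qquad
D_z:=\Lambda_{11d\ell}(2\ell z)\qquad(z\in\bbZ^d)\,.
\]
The boxes $C_z$ tile $\bbR^d$. We regard two distinct sites $z,z'$ as
neighbors if $C_z\cap C_{z'}\neq\emptyset$, i.e.\ if $|z-z'|_\infty=1$.

\begin{Definition}[Bad sites]
A site $z\in\bbZ^d$ is \emph{bad} if $D_z$ contains an empty box $C_{z'}$, or
both points of a marked pair.
\end{Definition}

\noindent
{\bf Step 1: edges of $\cG_R$ only visit bad sites}. Let $\{x,y\}$ be an edge
of $\cG_R$ and let $b\in[x,y]\cap C_z$. We show that $z$ is bad. If
$|x-y|\leq R$, then the pair $\{x,y\}$ is marked and lies in
$\Lambda_{\ell+R}(2\ell z)\subset D_z$. If $|x-y|>R$, take a subsegment of
$[x,y]$ of length $R$ containing $b$, and let $u$ be its midpoint. Then $u$ is
at distance at most $5d\ell$ from $b$, and at least $5d\ell>4\sqrt d\,\ell$
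from $x$ and $y$. Choose $z'$ with $u\in C_{z'}$. Lemma~\ref{lemma_geo} with
$a=2\ell z'$ provides an empty box
\[
C_{z'+\sigma}\subset\Lambda_{4\ell}(u)\subset\Lambda_{(5d+5)\ell}(2\ell z)
\subset D_z\,.
\]
In both cases $z$ is bad.

Suppose now that $\cG_R$ has an infinite component. Since $\xi$ is locally
finite, the union of the edges of this component is an unbounded connected
subset of $\bbR^d$. The closed boxes $C_z$ meeting it are therefore indexed by
an infinite connected set of sites, all of which are bad. It remains to
exclude the existence of such a set.

\smallskip
\noindent
{\bf Step 2: bad sites are rare and finitely dependent}. Given $\xi$, the site
$z$ is bad with probability $1$ if $D_z$ contains an empty box $C_{z'}$, and
with probability $1-(1-q)^{\binom{\xi(D_z)}{2}}$ otherwise. By stationarity
$\varepsilon:=\bbQ(z\text{ is bad})$ does not depend on $z$. As $D_z$ contains
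at most $(11d)^d$ boxes $C_{z'}$,
\[
\varepsilon\leq(11d)^d\,\bbP(\xi(\Lambda_\ell)=0)
+\bbE\big[\min\{1,\,q\,\xi(D_0)^2\}\big]\,.
\]
The first term vanishes as $\ell\to+\infty$, by Proposition~\ref{prop_void}.
For fixed $\ell$ the second vanishes as $q\to0$, by dominated convergence. Put
$M:=(12d)^d$. We fix first $\ell$, and then $q_*\in(0,1)$, so that
$\varepsilon\leq4^{-dM}$ for all $q\leq q_*$.

Consider distinct sites $z$ in a single class modulo $12d\,\bbZ^d$. Their
boxes $D_z$ are at mutual distance at least $2d\ell\geq L$. Given $\xi$, the
events $\{z\text{ is bad}\}$ involve disjoint sets of pairs, and so are
independent. Their conditional probabilities are functions of the independent
configurations $\xi\cap D_z$. Hence these events are independent under $\bbQ$.

\smallskip
\noindent
{\bf Step 3: counting paths}. Among any $n$ distinct sites, at least $n/M$ lie
in one class modulo $12d\,\bbZ^d$. The $n$ sites are thus all bad with
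probability at most $\varepsilon^{n/M}\leq4^{-dn}$. At most $3^{dn}$
self-avoiding paths with $n$ sites start from a given site. The probability
that one of them consists of bad sites is at most $(3/4)^{dn}$, which tends to
$0$. Therefore $\bbQ$--a.s.\ no site belongs to an infinite connected set of
bad sites, and the theorem follows from Step~1. \qed

\begin{Remark}
The proofs also apply when $\bbP$ is invariant only under integer
translations, with $\bbE_0[S^p]$ read as the right-hand side of the first
formula in \eqref{palm}. In Section~\ref{sec_mom} one notes that $B_\sigma$
contains an integer translate of $\Lambda_{\ell/2}$. In Section~\ref{sec_perc}
one takes $\ell$ integer.
\end{Remark}

\appendix

\section{Void probabilities: proof of Proposition \ref{prop_void}}
\label{app_void}

We have $\delta:=\bbP(\xi(Q_0)=0)<1$, since otherwise all cubes $Q_z$ would be
a.s.\ empty. Given $\ell\geq1$, let $k:=1+\lfloor(\ell-1)/(L+1)\rfloor$. The
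$k$ cubes $Q_z$ with $z=(j(L+1),0,\dots,0)$, $0\leq j<k$, lie in
$\Lambda_\ell$ and are at mutual distance at least $L$. By independence
$\bbP(\xi(\Lambda_\ell)=0)\leq\delta^k$, which decays faster than any power of
$\ell$. \qed

\end{document}
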